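\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\N^{\N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\w}{\omega}
\newcommand{\az}{{\aleph_0}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\inv}{^{-1}}
\newcommand{\tq}{\ge_{\mathrm{T}}}
\newcommand{\set}[2]{\{\,#1 : #2\,\}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\kw}{kw}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
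\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\title[The character of arbitrary $k_\omega$ groups]
{The character of arbitrary $k_\omega$ groups, via open quotients and covering numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chis, Ferrer, Hern\'andez and Tsaban computed the character of a non-locally compact
$k_\omega$ group from the weights of compact sets in the group and in its quotients,
provided that the group is abelian and locally quasiconvex.

We remove both provisos, and extend the result to coset spaces. Moreover, we determine the
cofinal (Tukey) type of the neighborhood filter, and use Shelah's covering numbers to decide
exactly when one of these types reduces to another. A question of Gong and Peng on free
topological groups is answered positively for $k_\omega$ spaces, and negatively in general.

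The remaining hypothesis is that the group is a hemicompact $k$-space. We show that the
character formula for hemicompact groups, with no $k$-space assumption, is independent of ZFC.
Under the Singular Cardinal Hypothesis, it is equivalent to $\fp=\fc$.
\end{abstract}

\maketitle

\section{Overview and main results}\label{sec:overview}

Many topological groups are given as increasing unions of compact sets, with the finest
topology compatible with these sets. Free groups over compact spaces and free products of
compact groups are typical examples. Such a presentation describes the compact subsets of
the group, but says little, directly, about the neighborhoods of the identity. Our aim is to
recover the latter from the former.

All spaces in this paper are Hausdorff. A space is \emph{hemicompact} if it has compact subsets
$K_0\sub K_1\sub\cdots$ such that every compact subset lies in some $K_n$. It is $k_\w$ if
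it is also a $k$-space, that is, a set is open whenever its trace on each $K_n$ is open in $K_n$.
The \emph{compact weight} $\kw(X)$ is the least infinite cardinal bounding the weights of all
compact subsets of $X$. To a topological group $G$ we attach the cardinals
\[
\kappa=\kw(G),\qquad \lambda=\min\set{\kw(G/L)}{L\text{ is a compact subgroup of }G}.
\]

Let $\cN(G)$ be the family of neighborhoods of the identity, ordered by reverse inclusion.
Writing $\cof(P)$ for the least size of a cofinal subset of a partially ordered set $P$, the
\emph{character} of $G$ is $\chi(G)=\cof(\cN(G))$. The families $\Fin(S)$ and $[S]^\az$, of finite
and of countably infinite subsets of $S$, are ordered by inclusion. Products are ordered
coordinatewise. As usual, $\fd=\cof(\NN)$ and $\fc=2^\az$.

The main theorem of Chis, Ferrer, Hern\'andez and Tsaban \cite[Theorem 1.1]{CFHT} is that
\begin{equation}\label{formula}\tag{$*$}
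\chi(G)=\fd\cdot\kappa\cdot\cof([\lambda]^\az)
\end{equation}
for every non-locally compact $k_\w$ group that is \emph{abelian} and \emph{locally quasiconvex}.
(The last condition is a standing assumption there.) Their proof passes to the dual group, and so
depends on both conditions. Even among abelian $k_\w$ groups, the second one is a real
restriction: on the free Boolean topological group over $[0,1]$, all continuous homomorphisms
into the circle are constant on $[0,1]$.

We show that neither condition is needed. Write $P\tq Q$ if there is a monotone map from $P$ to
$Q$ with cofinal image. If also $Q\tq P$, then $P$ and $Q$ are \emph{cofinally equivalent}, in
symbols $P\approx Q$. For the sets considered here, these are the Tukey order and Tukey equivalence.

\begin{thm}\label{main}
Let $G$ be any non-locally compact $k_\w$ group. Then
\[
\cN(G)\approx\Fin(\kappa)\times\Fin(\lambda)^\N.
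\]
In particular, $\chi(G)=\fd\cdot\kappa\cdot\cof([\lambda]^\az)$.
\end{thm}

Consequently, the pcf estimates derived from \eqref{formula} in \cite{CFHT} hold for all of
these groups. For instance, $\chi(G)=\fd\cdot\kappa$ whenever $\lambda<\aleph_\w$. As the type of
$\cN(G)$ is shared by the open subgroups and the dense subgroups of $G$, the theorem also
computes it for groups having such a group as an open subgroup or as a completion.

Several parts of this picture were known. For locally quasiconvex abelian groups, the cofinal
type is implicit in \cite{CFHT}. The case of free abelian topological groups is made explicit
by Eshed, Ferrer, Hern\'andez, Szewczak and Tsaban \cite{EFHST}; see also Gartside \cite{Gartside}.
Nickolas and Tkachenko \cite{NT1,NT2} computed characters of free nonabelian groups, and Gong and
Peng \cite{GP} recently found their cofinal types over a class of uniform spaces that includes the
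compact ones. For countable $\kappa$, the upper bound belongs to the theory of $\NN$-bases
\cite{Banakh,LPT}. Feng and Gartside \cite[Theorem 3.1]{FG} proved that a totally bounded
uniformity of weight $\tau$ has type $\Fin(\tau)$. This settles the locally compact groups
(see Milovich \cite{Milovich} for compact ones), and gives $\cN(G)\tq\Fin(\tau)$ whenever $G$ has a
compact subset of weight $\tau$. The main issue is thus the factor $\Fin(\lambda)^\N$, in a group
with neither a useful dual nor an explicit description of its neighborhoods.

Sections \ref{sec:spaces}--\ref{sec:proof} contain the proof. Duality is replaced there by
chains of open quotient maps, and this makes it possible to treat coset spaces at the same time.
A group is \emph{$\w$-balanced} if it embeds, as a topological group, in a product of metrizable
groups. All $\sigma$-compact groups, separable groups and abelian groups have this property
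\cite[Section 3.4]{AT}. For a homogeneous space $X$, we write $\cN(X)$ for the neighborhood filter
of any of its points.

\begin{thm}\label{coset}
Let $H$ be a closed subgroup of an $\w$-balanced group $G$, such that $X=G/H$ is a non-locally
compact $k_\w$ space. Let $\kappa=\kw(X)$, and let $\lambda$ be the least value of $\kw(G/L)$ over
the closed subgroups $L\supseteq H$ with $L/H$ compact. Then
$\cN(X)\approx\Fin(\kappa)\times\Fin(\lambda)^\N$.
\end{thm}

In Section \ref{sec:free} we apply this to free groups, free products and rectifiable spaces.
We also answer there a question from \cite{GP}.

Distinct pairs $(\kappa,\lambda)$ may yield the same type. Section \ref{sec:cov} determines when
they do. For infinite cardinals $\lambda$ and $\mu$, let $\cov(\lambda,\mu)$ be the least size of a
family of subsets of $\lambda$, each of cardinality at most $\mu$, such that every countable
subset of $\lambda$ lies in one of them. This is Shelah's $\cov(\lambda,\mu^+,\aleph_1,2)$
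\cite{Shelah}.

\begin{thm}\label{classification}
Every pair of infinite cardinals $\lambda\le\kappa$ is realized by a non-locally compact $k_\w$
group. If $G$ and $G'$ are such groups, realizing $(\kappa,\lambda)$ and $(\kappa',\lambda')$, then
\[
\cN(G')\tq\cN(G)\quad\text{if and only if}\quad
\kappa\le\kappa'\text{ and }\cov(\lambda,\lambda')\le\kappa'.
\]
\end{thm}

Following \cite{CFHT}, we take Shelah's Strong Hypothesis (SSH) in the form
$\cof([\mu]^\az)=\mu^+$ for all uncountable $\mu$ of countable cofinality.

\begin{cor}\label{types}
For non-locally compact $k_\w$ groups $G$:
\begin{enumerate}
\item $\cN(G)\approx\Fin(\kappa)\times\NN$ if and only if $\cof([\lambda]^\az)\le\kappa$.
\item $\cN(G)\approx\Fin(\chi(G))$ if and only if $\chi(G)=\kappa$.
\item Under SSH, the groups of compact weight $\kappa$ have exactly two types if $\kappa$ is
uncountable of countable cofinality, and exactly one type otherwise.
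\item The conclusion of \textup{(3)} implies SSH.
\end{enumerate}
\end{cor}

One would finally like to know whether \eqref{formula} follows from the structure of the
compact sets alone, that is, whether it holds for hemicompact groups that need not be $k$-spaces.
This is the subject of Section \ref{sec:hemi}. Let $\fp$ be the pseudointersection number, and let
$\lambda^*$ be the least cardinal of uncountable cofinality that is not smaller than $\lambda$.

\begin{thm}\label{hemi}
Every non-locally compact hemicompact group $G$ satisfies
\[
\fp\cdot\kappa\cdot\lambda^*\le\chi(G)\le\kappa\cdot\lambda^\az.
\]
The characters of those with $\kappa=\az$ are exactly the cardinals in the interval $[\fp,\fc]$.
\end{thm}

\begin{cor}\label{independent}
Consider the assertion that \eqref{formula} holds for all non-locally compact hemicompact groups.
It implies $\fp=\fc$, and under the Singular Cardinal Hypothesis it is equivalent to $\fp=\fc$.
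In particular, it is independent of ZFC.
\end{cor}

\section{Neighborhoods in $k_\w$ spaces}\label{sec:spaces}

No group structure is used in this section. We let $\N=\{0,1,\dots\}$, and denote by $\cN(x,X)$
the family of all, not necessarily open, neighborhoods of $x$ in $X$.

If $P\tq Q$, then $\cof(P)\ge\cof(Q)$. If $P$ is directed, $P\tq Q$ and $P\tq R$, then
$P\tq Q\times R$. The usual definition of the Tukey order asks for a map $\psi\colon Q\to P$ under
which bounded sets have bounded preimages. It agrees with ours when all bounded subsets of $Q$
have least upper bounds, as one sees from the map $p\mapsto\sup\set{q}{\psi(q)\le p}$. This covers
neighborhood filters, uniformities, the sets $\Fin(S)$, and their products.

The passage from cofinal types to characters is provided by the following result.

\begin{lem}[{\cite[Proposition 4.15]{CFHT}}]\label{cofinality}
For infinite $\lambda$, we have $\cof(\Fin(\lambda)^\N)=\fd\cdot\cof([\lambda]^\az)$.
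\end{lem}

We begin with an upper bound.

\begin{prop}\label{upper}
Let $Y$ be a $k_\w$ space of compact weight $\tau$, and $y\in Y$. Then $\Fin(\tau)^\N\tq\cN(y,Y)$.
\end{prop}

\begin{proof}
Let $\{y\}=K_0\sub K_1\sub\cdots$ be cofinal among the compact subsets of $Y$. For each $n$, fix
a base of $K_n$ of size at most $\tau$, and let $\cC_n$ consist of the closures of the finite
unions of its members. As $|\cC_n|\le\tau$, it suffices to prove that
$\prod_n\Fin(\cC_n)\tq\cN(y,Y)$.

A \emph{tower} is a sequence $(C_n)\in\prod_n\cC_n$ such that $C_0=\{y\}$ and each $C_n$ lies in
the interior of $C_{n+1}$ relative to $K_{n+1}$. For $f\in\prod_n\Fin(\cC_n)$, an \emph{$f$-tower}
is a tower with $C_n\in f(n)$ for all $n$. Let $\Phi(f)$ be the intersection of the sets
$\bigcup_nC_n$ over all $f$-towers, and $\Phi(f)=Y$ if there are none. The set $\Phi(f)$ shrinks as
$f$ grows.

The set $\Phi(f)$ is a neighborhood of $y$: We may assume that $f$-towers exist. Let $D_n$ be the
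intersection of their $n$th terms, and $O_n$ be the interior of $D_n$ in $K_n$. Each of these
intersections involves only finitely many distinct sets, so $O_n\sub D_n\sub O_{n+1}$. The trace of
$O=\bigcup_nO_n$ on $K_m$ is $\bigcup_{n\ge m}(O_n\cap K_m)$, which is open in $K_m$. Thus $O$ is
open, and $y\in O\sub\Phi(f)$.

The image of $\Phi$ is cofinal: Let $U$ be an open neighborhood of $y$. A compact subset of
$U\cap K_n$ is covered by finitely many basic open subsets of $K_{n+1}$ with closures in $U$.
By recursion, there is a tower $(C_n)$ of subsets of $U$. For $f(n)=\{C_n\}$, we get $\Phi(f)\sub U$.
\end{proof}

For lower bounds, we use convergence of sets in place of convergence of points.

\begin{defn}
An indexed family $(F_\alpha)_{\alpha\in I}$ of subsets of $X$ \emph{approaches} a point $x$ if
every neighborhood of $x$ meets $F_\alpha$ for all but finitely many $\alpha\in I$.
\end{defn}

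\begin{lem}\label{lower}
Let $x\in X$, and $\theta$ be an infinite cardinal.
\begin{enumerate}
\item If $x$ is approached by a family $(F_\alpha)_{\alpha<\theta}$ of closed sets not containing
$x$, then $\cN(x,X)\tq\Fin(\theta)$.
\item If $X$ is $k_\w$ and, for every compact $K\sub X$, the point $x$ is approached by a family
$(F_\alpha)_{\alpha<\theta}$ of closed sets disjoint from $K$, then $\cN(x,X)\tq\Fin(\theta)^\N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $U\mapsto\set{\alpha}{U\cap F_\alpha=\emptyset}$ is monotone. For finite $a\sub\theta$,
its value at $X\sm\bigcup_{\alpha\in a}F_\alpha$ contains $a$.

(2) Let $K_0\sub K_1\sub\cdots$ be cofinal among the compact sets, with $x\in K_0$, and let
$(F_{n,\alpha})_{\alpha<\theta}$ be a family as assumed for $K_n$. Define a monotone map
$\Psi\colon\cN(x,X)\to\Fin(\theta)^\N$ by
\[
\Psi(U)(n)=\set{\alpha}{U\cap F_{n,\alpha}=\emptyset}.
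\]
Given $f\in\Fin(\theta)^\N$, let $F=\bigcup_n\bigcup_{\alpha\in f(n)}F_{n,\alpha}$. Only the
finitely many terms with $n<m$ can meet $K_m$. Hence $F$ is closed. As $x\notin F$, the set $X\sm F$
is a neighborhood of $x$, and $f\le\Psi(X\sm F)$.
\end{proof}

\section{Open quotients of coset spaces}\label{sec:quotients}

Throughout this section, $G$ is an $\w$-balanced group, $H$ is a closed subgroup, and the space
$X=G/H$ of left cosets is $\sigma$-compact. Let $o\in X$ be the coset $H$, and $\cL$ be the family
of closed subgroups of $G$ containing $H$. For $L\in\cL$, the space $G/L$ is Tychonoff, and the
natural map $\pi_L\colon X\to G/L$ is continuous and open. Its fibers are the closed sets $gL/H$.
Put
\[
\nu(L)=\kw(G/L),\qquad \kappa=\nu(H),\qquad
\lambda=\min\set{\nu(L)}{L\in\cL,\ L/H\text{ compact}}.
\]

Weight and network weight agree for compact spaces \cite[3.1.19]{Engelking}. Therefore, the
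compact weight of a $\sigma$-compact space is the least infinite cardinal $\tau$ such that the
space has a network of size at most $\tau$.

\begin{lem}\label{small}
Let $\tau$ be an infinite cardinal.
\begin{enumerate}
\item For $L\in\cL$, the set $L/H$ is an intersection of at most $\nu(L)$ open subsets of $X$.
\item If $L$ is an intersection of at most $\tau$ groups $L_i\in\cL$ with $\nu(L_i)\le\tau$, then
$\nu(L)\le\tau$.
\item Every intersection of at most $\tau$ neighborhoods of $o$ contains a set $L/H$, with
$L\in\cL$ and $\nu(L)\le\tau$. If $H$ is trivial, then $L$ may be chosen normal.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The regular space $G/L$ has a network of size at most $\nu(L)$, so each of its open subsets
is a union of at most $\nu(L)$ closed sets. Apply this to the complement of $\{\pi_L(o)\}$.

(2) The natural map $G/L\to\prod_iG/L_i$ is continuous and injective. It embeds each compact
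subset of $G/L$ in a product of at most $\tau$ compact spaces of weight at most $\tau$.

(3) By (2), it is enough to consider one neighborhood $W$ of $o$, and $\tau=\az$. The set
$U=\set{g\in G}{go\in W}$ is a neighborhood of the identity, and $UH=U$. Embedding $G$ in a product
of metrizable groups and projecting to finitely many coordinates, we obtain a continuous
homomorphism $p$ from $G$ onto a metrizable group $M$, and a neighborhood $V$ of the identity of $M$,
with $p\inv[V]\sub U$. Let $M_0$ be the closure of $p[H]$, and $L=p\inv[M_0]$. Since $M_0\sub Vp[H]$,
\[
L\sub p\inv[V]H\sub U.
\]
Thus $L/H\sub W$. The space $G/L$ maps continuously and injectively to the metrizable space
$M/M_0$, so $\nu(L)=\az$. If $H$ is trivial, then $L$ is the kernel of $p$.
\end{proof}

Items (1) and (3), together with homogeneity, show that our two cardinals depend only on the
topology of $X$.

\begin{cor}\label{topological}
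The cardinal $\kappa$ is the least infinite $\tau$ such that $\{o\}$ is an intersection of at most
$\tau$ open sets. The cardinal $\lambda$ is the least infinite $\tau$ such that some nonempty compact
subset of $X$ is an intersection of at most $\tau$ open sets. If $H$ is trivial, the minimum defining
$\lambda$ is attained at a compact normal subgroup.\qed
\end{cor}

\begin{lem}\label{fibers}
Let $L\in\cL$, with $L/H$ compact. Then:
\begin{enumerate}
\item The map $\pi_L$ is closed, and preimages of compact sets under it are compact.
\item $\Fin(\kappa)\times\cN(G/L)\tq\cN(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Z$ be a fiber of $\pi_L$, and $W\supseteq Z$ be open. As $Z$ is compact, there is an open
neighborhood $V$ of the identity of $G$ with $VZ\sub W$. The set $VZ$ is open and is a union of
fibers. Thus $\pi_L$ is a closed map with compact fibers, and the second assertion follows
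\cite[3.7.2]{Engelking}.

(2) Let $Z=L/H$. Since $Z$ has weight at most $\kappa$, there are closed neighborhoods $E_\xi$ of
$o$ in $X$, for $\xi<\kappa$, whose traces on $Z$ form a local base at $o$ in $Z$. Consider the
monotone map
\[
(a,O)\mapsto\pi_L\inv[O]\cap\bigcap_{\xi\in a}E_\xi,
\]
where $O$ is a neighborhood of $\pi_L(o)$. Given an open $U\ni o$, choose $\xi$ with
$E_\xi\cap Z\sub U$. The open set $U\cup(X\sm E_\xi)$ contains $Z$. By (1), it contains
$\pi_L\inv[O]$ for some $O$, and then $\pi_L\inv[O]\cap E_\xi\sub U$.
\end{proof}

The next proposition is the main step. Decomposing a space along a chain of open quotient maps
is a classical technique for compact groups and compact coset spaces; see Uspenskii \cite{Uspenskii}.
In our situation the fibers need not be compact, and compactness is applied only to one chosen
point from each of the fibers we use.

\begin{prop}\label{key}
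Let $\theta$ be an uncountable cardinal, and $C\sub X$ be a closed set containing no set $L/H$ with
$L\in\cL$ and $\nu(L)<\theta$. Then $o$ is approached by a family $(F_\alpha)_{\alpha<\theta}$ of
closed sets disjoint from $C$.
\end{prop}

\begin{proof}
We define a decreasing chain of groups $L_\alpha\in\cL$, for $\alpha<\theta$, such that
$\nu(L_\alpha)\le|\alpha|+\az$. Start with $L_0=G$, and take intersections at limit stages, using
Lemma \ref{small}(2). Suppose that $L_\alpha$ is given. As $\nu(L_\alpha)<\theta$, there is
$g_\alpha\in L_\alpha$ such that $x_\alpha:=g_\alpha o$ is not in $C$. By Lemma \ref{small}(3), the
neighborhood $X\sm g_\alpha\inv C$ of $o$ contains a set $L'/H$ with $\nu(L')=\az$. Let
\[
L_{\alpha+1}=L_\alpha\cap L',\qquad E_\alpha=g_\alpha L_{\alpha+1}/H.
\]
The set $E_\alpha$ is closed and disjoint from $C$.

We claim that, for each compact $K\sub X$, the family $(E_\alpha:x_\alpha\in K)$ approaches $o$.
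Otherwise, there are an open $U\ni o$ and ordinals $\alpha_0<\alpha_1<\cdots$ with
$x_{\alpha_i}\in K$ and $U\cap E_{\alpha_i}=\emptyset$ for all $i$. Let $x$ be a cluster point of
the sequence $(x_{\alpha_i})$, and $L=\bigcap_iL_{\alpha_i}$. The closed set $L_{\alpha_i}/H$ contains
$x_{\alpha_j}$ for all $j\ge i$, and hence contains $x$. Thus $x\in L/H$, and
\[
\pi_L(x)=\pi_L(o)\in\pi_L[U].
\]
Since $\pi_L[U]$ is open, it contains $\pi_L(x_{\alpha_i})$ for some $i$. In other words, $U$ meets
$g_{\alpha_i}L/H$. But $L\sub L_{\alpha_i+1}$, so this set is contained in $E_{\alpha_i}$.
This contradiction proves the claim.

Write $X=\bigcup_nK_n$ with each $K_n$ compact, and choose $n(\alpha)$ with
$x_\alpha\in K_{n(\alpha)}$. As $\theta$ is uncountable, there are distinct ordinals
$\beta_0,\beta_1,\dots$ at which $n(\cdot)$ takes the same value. Define
\[
F_\alpha=E_\alpha\cup E_{\beta_{n(\alpha)}}.
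\]
Let $U$ be a neighborhood of $o$. By the claim, the set $J=\set{m}{U\cap E_{\beta_m}=\emptyset}$ is
finite. If $U$ misses $F_\alpha$, then $x_\alpha\in\bigcup_{m\in J}K_m$ and $U$ misses $E_\alpha$.
By the claim again, this happens for only finitely many $\alpha$.
\end{proof}

\section{The cofinal type of the neighborhood filter}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{coset}]
Fix $L\in\cL$ with $L/H$ compact and $\nu(L)=\lambda$, and let $Y=G/L$.

$\Fin(\kappa)\times\Fin(\lambda)^\N\tq\cN(X)$: Hausdorff quotients of $k_\w$ spaces are $k_\w$
\cite{FT}, so Proposition \ref{upper} gives $\Fin(\lambda)^\N\tq\cN(Y)$. Apply Lemma \ref{fibers}(2).

$\cN(X)\tq\Fin(\lambda)^\N$: We verify the hypothesis of Lemma \ref{lower}(2). Let $K\sub X$ be
compact. If $L'\in\cL$ and $L'/H\sub K$, then $L'/H$ is compact, and $\nu(L')\ge\lambda$.
Thus, for uncountable $\lambda$, Proposition \ref{key} provides the required family.

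Suppose that $\lambda=\az$. Then $Y$ is regular and has a countable network, so $Y\sm\pi_L[K]$ is the
union of an increasing sequence of closed sets $D_j$. The closed sets $F_j=\pi_L\inv[D_j]$ are
disjoint from $K$. The complement of their union is $\pi_L\inv[\pi_L[K]]$, which is compact by Lemma
\ref{fibers}(1). As $X$ is homogeneous and not locally compact, every neighborhood of $o$ meets some
$F_j$, and hence all later ones. Thus $(F_j)_{j\in\N}$ approaches $o$.

$\cN(X)\tq\Fin(\kappa)$: For uncountable $\kappa$, apply Proposition \ref{key} with $C=\{o\}$ and
$\theta=\kappa$, and then Lemma \ref{lower}(1). If $\kappa=\az$, then $\lambda=\kappa$, and the
assertion follows from the previous one.

As $\cN(X)$ is directed, the last two reductions give $\cN(X)\tq\Fin(\kappa)\times\Fin(\lambda)^\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A $k_\w$ group is $\sigma$-compact, and thus $\w$-balanced. Apply Theorem \ref{coset} with $H$
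trivial, and Lemma \ref{cofinality}.
\end{proof}

\section{Applications to free groups and related spaces}\label{sec:free}

Let $F(X)$ and $A(X)$ be the free and the free abelian topological groups over $X$, and
$G_1*G_2$ be the free product of topological groups $G_1$ and $G_2$. If $X$, $G_1$ and $G_2$ are
$k_\w$, then so are these three groups. Moreover, each of their compact subsets consists of words
of bounded length in letters from a compact subset of $X$, or of $G_1\cup G_2$. This is due to
Mack, Morris and Ordman \cite{MMO}, and to Ordman \cite{Ordman}. The case of $A(X)$ in the following
theorem is from \cite{CFHT,EFHST}.

\begin{thm}\label{free}
We have $\cN(G)\approx\Fin(\kappa)^\N$, and $\chi(G)=\fd\cdot\cof([\kappa]^\az)$, in each of the
following cases:
\begin{enumerate}
\item $G$ is $F(X)$ or $A(X)$, where $X$ is a nondiscrete $k_\w$ space and $\kappa=\kw(X)$.
\item $G=G_1*G_2$, where $G_1$ and $G_2$ are nontrivial $k_\w$ groups, not both discrete, and
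$\kappa=\kw(G_1)\cdot\kw(G_2)$.
\end{enumerate}
\end{thm}

\begin{proof}
The group $G$ contains the generating spaces, and is a countable union of continuous images of
their finite products. Considering networks, we see that $\kw(G)=\kappa$.

Call $g\in G$ \emph{growing} if $g^n$ has length at least $n$, for all $n$. In (1), all nonidentity
elements are growing. In (2), all elements not conjugate into a factor are growing. These include
$a\cdot bab\inv$, for nonidentity elements $a$ and $b$ of different factors. In both cases, it
follows that every nontrivial normal subgroup and every neighborhood of the identity contains a
growing element.

Thus, $G$ has no nontrivial compact normal subgroups, and $\lambda=\kappa$ by Corollary
\ref{topological}. For each $n$, every neighborhood of the identity contains the $n$th power of
another one, and hence an element of length at least $n$. Therefore, $G$ is not locally compact.
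Apply Theorem \ref{main}.
\end{proof}

For a uniform space $(X,\cU)$, the free abelian group satisfies $\cN(A(X,\cU))\approx\cU^\N$
\cite{NT1,Gartside}. Gong and Peng \cite[Question 3.4]{GP} ask whether $\cN(F(X,\cU))\approx\cU^\N$
whenever $(X,\cU)$ is $\w$-narrow, that is, whenever every uniform cover has a countable subcover.
For the fine uniformity $\cU_X$ of a space $X$, these groups are $A(X)$ and $F(X)$. Theorem
\ref{free} thus gives a positive answer for fine uniformities of $k_\w$ spaces.

In general the answer is negative, already for Lindel\"of spaces. The obstruction is the family of
countably supported functions in $\N^{\w_1}$, which Gartside and Mamatelashvili \cite{GM} showed
is not Tukey reducible to $\NN$. We include the variant of this fact that we need.

\begin{prop}\label{GPanswer}
There is a regular Lindel\"of space $X$ for which $\cU_X^\N\tq\cN(F(X))$ fails.
\end{prop}

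\begin{proof}
Let $X=\set{y_\gamma}{\gamma\le\w_1}\cup\set{s_j}{j\le\w}$. The basic neighborhoods of $y_{\w_1}$ are
the sets $Y_\xi=\set{y_\gamma}{\gamma\ge\xi}$ for $\xi<\w_1$, those of $s_\w$ are the sets
$S_m=\set{s_j}{j\ge m}$ for $m\in\N$, and all other points are isolated. This space is regular and
Lindel\"of. The equivalence relations whose nonsingleton classes are $Y_\xi$ and $S_m$ form a base of
$\cU_X$, and so $\w_1\times\NN\tq\cU_X^\N$. Assume, towards a contradiction, that
$(\xi,g)\mapsto U(\xi,g)$ is a monotone map from $\w_1\times\NN$ to $\cN(F(X))$ with cofinal image.

For $\gamma<\w_1$, the elements $w_{\gamma,j}=y_\gamma s_js_\w\inv y_\gamma\inv$ converge to the
identity as $j\to\infty$. For $U\in\cN(F(X))$, let $h_U(\gamma)$ be the least $m$ such that
$w_{\gamma,j}\in U$ for all $j\ge m$. The map $U\mapsto h_U\in\N^{\w_1}$ is monotone.

Every $f\in\N^{\w_1}$ with countable support is dominated by some $h_U$. Indeed, map $X$ into the
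affine group of the real line, sending $y_\gamma$ to the multiplication by $2^{f(\gamma)}$, $s_j$ to
the translation by $2^{-j}$, and the two nonisolated points to the identity. This map is continuous,
and its extension to $F(X)$ sends $w_{\gamma,j}$ to the translation by $2^{f(\gamma)-j}$. If $U$ is
the preimage of $\set{a}{|a(0)|<1}$, then $h_U=f+1$.

A nondecreasing function from $\w_1$ to $\N$ is bounded. Hence
$h(g)(\gamma)=\max_\xi h_{U(\xi,g)}(\gamma)$ defines a monotone map $h\colon\NN\to\N^{\w_1}$, and
every function with countable support is dominated by some $h(g)$. For a finite sequence $t$ of
natural numbers, let
\[
b_t(\gamma)=\sup\set{h(g)(\gamma)}{g\text{ extends }t},\qquad
A_t=\set{\gamma<\w_1}{b_t(\gamma)<\infty}.
\]
For each $g$, we have $\bigcup_nA_{g|n}=\w_1$. Otherwise, there are $\gamma$ and functions $g_n$
extending $g|n$ with $h(g_n)(\gamma)>n$, which is impossible since $\set{g_n}{n\in\N}$ is bounded in
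$\NN$. In particular, each $g$ has an initial segment $t$ with $A_t$ infinite.

Choose distinct $\gamma_t\in A_t$ for the countably many $t$ with $A_t$ infinite. Let
$f(\gamma_t)=b_t(\gamma_t)+1$, and let $f$ vanish elsewhere. No $h(g)$ dominates $f$, a contradiction.
\end{proof}

Free groups also bring nonassociative structures within the scope of Theorem \ref{coset}. A space $X$
is \emph{rectifiable} if there are $o\in X$ and continuous maps $p,q\colon X^2\to X$ such that, for
each $x$, the maps $p(x,\cdot)$ and $q(x,\cdot)$ are mutually inverse and $p(x,o)=x$. Topological
loops are examples.

\begin{cor}
Let $X$ be a non-locally compact rectifiable $k_\w$ space. Then
$\cN(X)\approx\Fin(\kappa)\times\Fin(\lambda)^\N$, with $\kappa$ and $\lambda$ as described in
Corollary \ref{topological}.
\end{cor}

\begin{proof}
Let $F(X)$ act on $X$, with the generator $x$ acting as $p(x,\cdot)$, and let $r(g)=go$. For compact
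$K\sub X$ and $n\ge1$, the set $B$ of words of length at most $n$ over $K$ is a quotient of the $n$th
Cartesian power of the compact set $K\cup\{e\}\cup K\inv$. The restriction $r|_B$ lifts to a continuous
map on this power, and so is continuous. As $F(X)$ is $k_\w$, the map $r$ is continuous. It is a
retraction onto $X$, and hence a quotient map. Its fibers are the left cosets of the closed subgroup
$H=r\inv[\{o\}]$. Thus $X$ is homeomorphic to $F(X)/H$.
\end{proof}

\section{Covering numbers and the comparison of types}\label{sec:cov}

For infinite cardinals $\lambda\le\kappa$, write $D(\kappa,\lambda)=\Fin(\kappa)\times\Fin(\lambda)^\N$.
The following lemma is a standard calibre argument (compare \cite[Section 4.1]{FG}).

\begin{lem}\label{range}
Let $\mu$ be infinite, and $\varphi\colon\Fin(\mu)^\N\to\Fin(S)$ be monotone. Then the set
$R=\bigcup_f\varphi(f)$ has cardinality at most $\mu$.
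\end{lem}

\begin{proof}
For $s\in R$, choose $f_s$ with $s\in\varphi(f_s)$. There are only $\mu$ finite sequences of elements
of $\Fin(\mu)$. Thus, if $|R|>\mu$, there is $s\in R$ such that $\set{t\in R}{f_t|n=f_s|n}$ is infinite
for every $n$. Choose distinct $t_n\in R$ with $f_{t_n}|n=f_s|n$. The functions $f_{t_n}$ take
finitely many values at each coordinate, so they have an upper bound $f$. Then the finite set
$\varphi(f)$ contains all $t_n$, which is absurd.
\end{proof}

\begin{prop}\label{compare}
$D(\kappa',\lambda')\tq D(\kappa,\lambda)$ if and only if $\kappa\le\kappa'$ and
$\cov(\lambda,\lambda')\le\kappa'$.
\end{prop}

\begin{proof}
$(\Rightarrow)$ Let $(\varphi,\psi)\colon D(\kappa',\lambda')\to D(\kappa,\lambda)$ be monotone, with
cofinal image. For $a\in\Fin(\kappa')$, let
\[
B_a=\bigcup_f\varphi(a,f),\qquad A_a=\bigcup_n\bigcup_f\psi(a,f)(n).
\]
By Lemma \ref{range}, these sets have cardinality at most $\lambda'$. The sets $B_a$ cover $\kappa$,
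so $\kappa\le\kappa'\cdot\lambda'=\kappa'$. Given $\set{\alpha_n}{n\in\N}\sub\lambda$, there is $(a,f)$
with $\alpha_n\in\psi(a,f)(n)$ for all $n$. Hence the sets $A_a$ witness
$\cov(\lambda,\lambda')\le\kappa'$.

$(\Leftarrow)$ Take maps $e_\xi\colon\lambda'\to\lambda$, for $\xi<\kappa'$, such that every countable
subset of $\lambda$ lies in the range of one of them. The map
\[
(a,f)\mapsto\Bigl(a\cap\kappa,\ n\mapsto\bigcup_{\xi\in a}e_\xi[f(n)]\Bigr)
\]
is monotone. Given $(b,g)\in D(\kappa,\lambda)$, choose $\xi$ such that the range of $e_\xi$ contains
$\bigcup_ng(n)$, and finite sets $f(n)$ with $e_\xi[f(n)]=g(n)$. The image of $(b\cup\{\xi\},f)$
dominates $(b,g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Let $\mathbb{T}$ be the circle group. The group $G=\mathbb{T}^\kappa\times A(\{0,1\}^\lambda)$ is
$k_\w$, is not locally compact, and has compact weight $\kappa$. Every compact subgroup $L$ lies in the
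first factor, so $G/L=(\mathbb{T}^\kappa/L)\times A(\{0,1\}^\lambda)$. The least compact weight of
such a quotient is $\lambda$. The second assertion follows from Theorem \ref{main} and Proposition
\ref{compare}.
\end{proof}

We recall the following facts from \cite[Section 8]{CFHT}. The function $\mu\mapsto\cof([\mu]^\az)$ is
nondecreasing. Its value at $\az$ is $1$. For uncountable $\mu$, its value is at least $\mu^*$, with
equality under SSH.

\begin{proof}[Proof of Corollary \ref{types}]
(1) We have $D(\kappa,\az)\approx\Fin(\kappa)\times\NN$ and $\cov(\lambda,\az)=\cof([\lambda]^\az)$.
Apply Proposition \ref{compare}.

(2) Let $\chi=\chi(G)$, so that $\chi\ge\kappa$. Taking finite intersections from a local base shows
that $\Fin(\chi)\tq\cN(G)$. The reverse reduction holds if and only if
$D(\kappa,\lambda)\tq D(\chi,\lambda)$, that is, $\chi\le\kappa$.

(3) Under SSH, the condition in (1) fails exactly when $\lambda=\kappa$ and this cardinal is
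uncountable of countable cofinality.

(4) Let $\mu$ be uncountable, of countable cofinality. If there is only one type of compact weight
$\mu^+$, then $D(\mu^+,\mu^+)\approx D(\mu^+,\az)$. By (1),
$\mu^+\le\cof([\mu]^\az)\le\cof([\mu^+]^\az)\le\mu^+$.
\end{proof}

\section{When the group is only hemicompact}\label{sec:hemi}

A \emph{pseudointersection} of a family of sets is an infinite set $S$ such that $S\sm A$ is finite
for each $A$ in the family. The cardinal $\fp$ is the least size of a family of subsets of $\N$ whose
finite subfamilies have infinite intersections, and which has no pseudointersection. We have
$\aleph_1\le\fp\le\fd\le\fc$, and $\fp<\fc$ is consistent \cite{Blass}.

\begin{lem}\label{countable}
Let $G$ be a non-locally compact $\sigma$-compact group, and $K\sub G$ be compact. Then the identity
$e$ is in the closure of a countable subset of $G\sm K$.
\end{lem}

\begin{proof}
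Enlarging $K$, we may assume that $e\in K=K\inv$. Suppose that the conclusion fails. Let $A\sub G$ be
maximal such that $a\inv b\notin K$ for distinct $a,b\in A$. Then $G=AK$.

If a countable set $A'\sub A$ had an accumulation point, then $e$ would be in the closure of the
countable set $\set{a\inv b}{a,b\in A',\ a\ne b}\sub G\sm K$. Thus, no countable subset of $A$ has one.
It follows that $A$ meets each compact set in a finite set, so $A$ is countable, and so $A$ itself has
no accumulation points. In particular, $A\sm K$ is closed. Its product $(A\sm K)K$ with a compact set is
closed too, and does not contain $e$. The complement of this product is a neighborhood of $e$ contained
in $(A\cap K)K\sub K^2$. Hence $G$ is locally compact, a contradiction.
\end{proof}

The next example uses the familiar Boolean group associated with a filter.

\begin{exam}\label{filter}
Let $\fp\le\theta\le\fc$. There is a countable, non-locally compact, hemicompact abelian group
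$B_\theta$ of character $\theta$.

Let $\cF_0$ be a filter on $\N$ that is generated by $\fp$ sets, contains the cofinite sets, and has no
pseudointersection. Let $\cF_1$ be generated by an independent family $\mathcal{I}$ of $\theta$ subsets
of $\N$. The sets $A_0\times A_1$, with $A_i\in\cF_i$, generate a filter $\cF$ on $\Omega=\N\times\N$
that contains the cofinite sets. A pseudointersection of $\cF$ would project to one of $\cF_0$, so there
is none. Each member of $\cF$ lies in $\N\times I$ for only finitely many $I\in\mathcal{I}$. Thus, the
least size of a base of $\cF$ is $\theta$.

Let $B_\theta$ be $\Fin(\Omega)$ with symmetric difference as its operation, and with the subgroups
$\Fin(A)$, for $A\in\cF$, as a local base. This is a Hausdorff group of character $\theta$. If a sequence
of distinct elements converged to $\emptyset$, its union would be a pseudointersection of $\cF$. As
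countable compact spaces are metrizable, all compact subsets of $B_\theta$ are finite. Hence $B_\theta$
is hemicompact and, being nondiscrete, is not locally compact.
\end{exam}

\begin{proof}[Proof of Theorem \ref{hemi}]
Section \ref{sec:quotients} applies to $G$, with $H$ trivial. Let $K_0\sub K_1\sub\cdots$ be cofinal
among the compact sets, with $e\in K_0$. Let $\cB$ be a local base at $e$ of cardinality $\chi(G)$.
As $G$ is nondiscrete, $\cB$ is infinite.

$\kappa\le\chi(G)$: This follows from Corollary \ref{topological}.

$\fp\le\chi(G)$: By Lemma \ref{countable}, there are countable sets $D_n\sub G\sm K_n$ accumulating at
$e$. Let $D=\bigcup_nD_n$. Any finitely many of the sets $(U\cap D)\sm K_n$, for $U\in\cB$ and $n\in\N$,
have infinite intersection. If $|\cB|<\fp$, these sets have a pseudointersection $S$. Then $S\cup\{e\}$
is compact, and is contained in no $K_n$, which is impossible.

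$\lambda^*\le\chi(G)$: By the preceding two inequalities, we need only exclude the case where
$\chi(G)=\lambda$ is uncountable of countable cofinality. In that case, $\cB$ is an increasing union of
families $\cB_n$ of size less than $\lambda$. By Lemma \ref{small}(3) and the minimality of $\lambda$,
there are points $x_n\in(\bigcap\cB_n)\sm K_n$. They converge to $e$, and again we obtain a compact set
contained in no $K_n$.

$\chi(G)\le\kappa\cdot\lambda^\az$: Let $L$ be a compact subgroup with $\kw(G/L)=\lambda$. By the
Stone--Weierstrass Theorem, each compact subset of $G/L$ carries at most $\lambda^\az$ continuous real
functions. Being $\sigma$-compact, so does $G/L$. Hence the Tychonoff space $G/L$ has weight at most
$\lambda^\az$. Apply Lemma \ref{fibers}(2).

For $\kappa=\az$, the bounds read $\fp\le\chi(G)\le\fc$, and Example \ref{filter} realizes all of these
values.
\end{proof}

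\begin{proof}[Proof of Corollary \ref{independent}]
Applied to $B_\fp$ and $B_\fc$, formula \eqref{formula} gives $\fp=\fd=\fc$.

For the converse, note that both sides of \eqref{formula} lie between the bounds in Theorem \ref{hemi}.
The Singular Cardinal Hypothesis implies that $\lambda^\az=\fc\cdot\lambda^*$ for all infinite $\lambda$
\cite[Theorem 5.22]{Jech}. If, in addition, $\fp=\fc$, then the two bounds coincide.

Thus, the assertion holds under the Generalized Continuum Hypothesis, and fails when $\fp<\fc$.
\end{proof}

\begin{rem}
Completeness and local quasiconvexity do not make up for the $k$-space property. The group $B_\theta$ is
locally quasiconvex, having a local base of open subgroups. Its completion is the inverse limit of the
discrete groups $\Fin(\Omega\sm A)$, for $A\in\cF$. This limit consists of the sets $S\sub\Omega$ with all
$S\sm A$ finite, so $B_\theta$ is complete.

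Let $\R^{(\N)}$ be the countable locally convex direct sum of lines. The complete group
$B_\fc\times\R^{(\N)}$ has character $\fc$, and its dual is separable, metrizable and not locally
precompact. Since $\fd<\fc$ is consistent, Theorem 1.4 of \cite{CFHT}, which is stated for complete groups,
should be read with the subreflexivity hypothesis under which it is proved in Section 5 of that paper.
\end{rem}

\section{Concluding remarks}

Hemicompactness cannot be weakened to $\sigma$-compactness in Theorems \ref{main} and \ref{hemi}, as the
group of rational numbers shows. Nor can Theorem \ref{coset} be extended to coset spaces of all groups.
The double arrow space $Z$ is compact, first countable and of weight $\fc$. It is a coset space, being
zero-dimensional and homogeneous \cite{Ford}. Thus $Z\times\R^{(\N)}$ is a $k_\w$ coset space of compact
weight $\fc$ and of type $\NN$. By Proposition \ref{compare}, this type is not of the form $D(\fc,\lambda)$.

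Under the Singular Cardinal Hypothesis, the bounds in Theorem \ref{hemi} also coincide whenever
$\kappa\ge\fc$. In that setting, \eqref{formula} can fail for a non-locally compact hemicompact group only
if its compact weight is below the continuum. We do not know whether the hypothesis is needed for this, or
for the equivalence in Corollary \ref{independent}. It would be superfluous in both places if ZFC proved
that $\fc\cdot\chi(G)=\kappa\cdot\lambda^\az$ for all such groups.

\end{document}
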